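# A short proof of Wegner's theorem on the L²-invariants of aspherical complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a finite aspherical complex whose fundamental group $G$ has a non-trivial elementary amenable subnormal subgroup. Wegner proved that its $L^2$-Betti numbers vanish, that its Novikov–Shubin invariants are positive, and that its $L^2$-torsion vanishes if $G$ has semi-integral determinant. We read off all three statements from one chain contraction, defined over the ring generated by $\mathbb ZG$ and the operators $(1-g)^{-1}$. The proof needs no structure theory of elementary amenable groups, no Ore condition in $\mathbb ZG$ and no theory of capacities.

## 1. Introduction

A group $G$ has *semi-integral determinant* if every matrix over $\mathbb ZG$ has Fuglede–Kadison determinant at least $1$.

**Theorem** (Wegner [W, Theorem 1.2]). *Let $X$ be a finite aspherical CW-complex. Suppose that $G=\pi_1(X)$ has a subnormal series $G\rhd G_m\rhd\dots\rhd G_0$ with $G_0$ non-trivial and elementary amenable. Then:*

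1. *$b_n^{(2)}(\tilde X)=0$ for all $n\ge0$;*
2. *$\alpha_n(\tilde X)>0$ for all $n\ge1$;*
3. *if $G$ has semi-integral determinant, then $\rho^{(2)}(\tilde X)=0$.*

### Previous work

Part (1) goes back to Cheeger and Gromov [CG]. The case of a normal subgroup $G_0$ is from Wegner's thesis; see [L, Theorem 3.113]. In that case the bound $\alpha_n\ge1$ is also known. This bound is a separate result, which we do not reprove.

Li and Thom [LT] proved (3) when $G$ itself is amenable, using entropy. Their result does not cover the Theorem, and the case of an amenable normal subgroup is listed as open in [KKL, §9.1]. Inheritance results for Novikov–Shubin invariants are developed in [LRS] and [LLMSU].

The only proof of the full Theorem that I know of is Wegner's. It has four components:

- the Hillman–Linnell theorem [HL], which uses finite cohomological dimension to find an abelian normal subgroup of $G_0$;
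- the Lück–Reich–Schick theory [LRS] of capacities and cofinal-measurable modules;
- maximal Ore sets of elements of determinant one, together with their behaviour under normal inclusions;
- a calculus of weak chain contractions over the resulting Ore localizations.

### What is new

We keep Wegner's idea of inverting elements of determinant one until the chain complex becomes contractible. However, we invert **all** the elements $1-g$ at once, without asking for an Ore condition. The key observation is that the inequality $\det\ge1$ survives this, by a block matrix identity (Lemma 2).

Contractibility now follows directly from the definition of elementary amenability (Lemma 1). Compressing the contraction by two orthogonal projections gives the partial inverse of the differential, and this operator controls all three invariants (§4).

None of the four components above is used. The inputs are basic group homology, the standard inequalities for noncommutative $L^p$-spaces, and multiplicativity of the Fuglede–Kadison determinant. The same proof covers further groups, such as those with a non-trivial *commensurated* elementary amenable subgroup (§5).

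## 2. Notation and standard facts

Throughout, $X$ is a finite aspherical CW-complex and $G=\pi_1(X)$. In particular $G$ is torsion-free [B, VIII.2.5].

We regard $C=C_*(\tilde X)$ as a complex of based free right $\mathbb ZG$-modules. Its differentials $c_n$ are then matrices acting on columns from the left. The unitary $g\mapsto g^{-1}$ of $\ell^2G$ translates this into the convention of [W].

Let $\mathcal N\supset\mathbb ZG$ be the group von Neumann algebra, and let $\mathcal U$ be the $*$-algebra of operators affiliated with it [L, Chapter 8]. All sums and products of operators are taken in matrix algebras over $\mathcal U$. Write $\operatorname{Tr}$ for the unnormalized von Neumann trace. For a matrix $M$ over $\mathcal U$, put

$$\mu_M(B)=\operatorname{Tr}1_B(|M|)\quad\text{for Borel sets } B\subset(0,\infty),\qquad \log\det M=\int\log t\,d\mu_M(t),$$

the latter whenever the integral is defined. By definition,

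$$\alpha_n(\tilde X)=\liminf_{\lambda\to0^+}\frac{\log\mu_{c_n}((0,\lambda])}{\log\lambda},\qquad \rho^{(2)}(\tilde X)=-\sum_n(-1)^n\log\det c_n,$$

with $\alpha_n=\infty^+$ if $\mu_{c_n}$ vanishes near $0$.

Let

$$\mathcal A=\{x\in\mathcal U:\ \operatorname{Tr}|x|^\varepsilon<\infty\text{ for some }\varepsilon>0\}.$$

We use three facts, which hold for every group.

**(A)** *$\mathcal A$ is a ring containing $\mathcal N$. Every matrix $M$ over $\mathcal A$ satisfies $\operatorname{Tr}|M|^\varepsilon<\infty$ for some $\varepsilon>0$.*

The trace is finite, so $\varepsilon$ can always be decreased. The claim then follows from the inequalities

$$\operatorname{Tr}|x+y|^\varepsilon\le\operatorname{Tr}|x|^\varepsilon+\operatorname{Tr}|y|^\varepsilon,\qquad \big(\operatorname{Tr}|xy|^{\varepsilon/2}\big)^2\le\operatorname{Tr}|x|^\varepsilon\,\operatorname{Tr}|y|^\varepsilon,$$

valid for $x,y\in M_N(\mathcal U)$ and $0<\varepsilon\le1$ [FK, §4].

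**(B)** *The map $\det:GL_N(\mathcal A)\to(0,\infty)$ is a homomorphism. It is multiplicative on block sums and equals $1$ on unitriangular matrices.*

The first assertion is [HS, Remark 2.2 and Proposition 2.5]. The second is clear from the definition. Unitriangular matrices are products of elementary matrices, and these are commutators after stabilizing to $N\ge3$.

**(C)** *If $g$ has infinite order, then $1-g$ is invertible in $\mathcal A$ and $\det(1-g)=1$.*

Indeed, the spectral distribution of the unitary $g$ is Haar measure on the circle. For this measure, $|1-z|^{-1/2}$ is integrable and $\log|1-z|$ has integral $0$.

## 3. The ring Λ

**Definition.** Let $\Lambda\subset\mathcal A$ be the subring generated by $\mathbb ZG$ and all $(1-g)^{-1}$ with $1\ne g\in G$. Call a subgroup $H\le G$ *$\Lambda$-acyclic* if $H_n(H;\Lambda)=0$ for all $n\ge0$, where $H$ acts by left multiplication.

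**Lemma 1.** *If $H\le G$ has a non-trivial elementary amenable subnormal subgroup, then $H$ is $\Lambda$-acyclic.*

*Proof.* We make three observations about subgroups of $G$.

(a) If $g\neq1$, then $\langle g\rangle$ is $\Lambda$-acyclic. Its homology is that of the complex $\Lambda\xrightarrow{1-g}\Lambda$, and this map is bijective.

(b) If $K\lhd E$ and $K$ is $\Lambda$-acyclic, then so is $E$. This follows from the Hochschild–Serre spectral sequence $H_i(E/K;H_j(K;\Lambda))\Rightarrow H_{i+j}(E;\Lambda)$.

(c) A directed union of $\Lambda$-acyclic subgroups is $\Lambda$-acyclic, since homology commutes with directed unions.

Let $\mathcal C$ be the class of groups $E$ such that every non-trivial subgroup of $G$ isomorphic to $E$ is $\Lambda$-acyclic. It contains the finite groups because $G$ is torsion-free. It contains the abelian groups by (a) and (b). It is closed under directed unions by (c), applied to the non-trivial members of the union.

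It is also closed under extensions. Suppose that $1\ne E\le G$ and $K\lhd E$, with $K$ and $E/K$ in $\mathcal C$. If $K\ne1$, apply (b). If $K=1$, then $E\cong E/K$ lies in $\mathcal C$.

By definition, the elementary amenable groups form the smallest class with these four properties, so they all lie in $\mathcal C$. Now apply (b) along the subnormal series. ∎

The proof of the next lemma is a form of Higman's linearization trick [H], also familiar from Cohn's theory of localization.

**Lemma 2.** *If $G$ has semi-integral determinant, then $\det M=1$ for all $N$ and all $M\in GL_N(\Lambda)$.*

*Proof.* It suffices to prove $\det M\ge1$, since this also applies to $M^{-1}$. Write each entry of $M$ as a finite sum of words

$$r_0s_1^{-1}r_1\cdots s_l^{-1}r_l\qquad(l\ge0,\quad r_i\in\mathbb ZG,\quad s_i=1-g_i,\quad g_i\neq1).$$

We induct on the total number of inverse signs in these expressions, for all $N$ simultaneously. If there are none, then $M$ is a matrix over $\mathbb ZG$, and $\det M\ge1$ by hypothesis.

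Otherwise some entry, say in position $(i,j)$, contains a word $us^{-1}v$. Let $M'$ be $M$ with this word deleted. Let $y$ be the column with $u$ in position $i$, and $z$ the row with $v$ in position $j$, their other entries being zero. Then $M=M'+ys^{-1}z$, and hence

$$\begin{pmatrix}M'&-y\\ z&s\end{pmatrix}=\begin{pmatrix}1&-ys^{-1}\\0&1\end{pmatrix}\begin{pmatrix}M&0\\0&s\end{pmatrix}\begin{pmatrix}1&0\\ s^{-1}z&1\end{pmatrix}.$$

The matrix on the left therefore lies in $GL_{N+1}(\Lambda)$, and by (B) and (C) its determinant is $\det M$. It is written with one inverse sign fewer than $M$. By induction, $\det M\ge1$. ∎

## 4. Proof of the Theorem

By Lemma 1, $G$ is $\Lambda$-acyclic. This is the only use of the subnormal series.

Since $X$ is aspherical, the finite free $\Lambda$-complex $C\otimes_{\mathbb ZG}\Lambda$ has homology $H_*(G;\Lambda)=0$. It is therefore contractible. Regard the total differential $c=\bigoplus c_n$ as one square matrix of degree $-1$. We obtain a matrix $h$ over $\Lambda$, of degree $+1$, with

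$$ch+hc=1.$$

In the Hilbert space $\mathcal H=C\otimes_{\mathbb ZG}\ell^2G$, let $p$ and $q$ be the orthogonal projections onto $(\ker c)^\perp$ and $\overline{\operatorname{im}c}$. They are degree-preserving matrices over $\mathcal N$, and

$$cp=c=qc,\qquad cq=pc=pq=0.$$

### (1) Betti numbers

The projection $e=1-p-q$ has range $\ker c\ominus\overline{\operatorname{im}c}$, which is the reduced $L^2$-homology. Since $ce=ec=0$, we have

$$e=e(ch+hc)e=0.$$

So all $L^2$-Betti numbers vanish, and $p+q=1$.

### (2) Novikov–Shubin invariants

Put $k=phq$. This is a matrix over $\mathcal A$ of degree $+1$, and

$$ck=chq=(1-hc)q=q,\qquad kc=phc=p(1-ch)=p.$$

Thus $k$ is the possibly unbounded inverse of $c:p\mathcal H\to q\mathcal H$, extended by zero on $p\mathcal H$.

Let $k_n$ be the component of $k$ from degree $n-1$ to degree $n$. By polar decomposition, $\mu_{k_n}$ is the image of $\mu_{c_n}$ under $t\mapsto1/t$. By (A), there is an $\varepsilon>0$ with

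$$I_n:=\int t^{-\varepsilon}\,d\mu_{c_n}(t)=\operatorname{Tr}|k_n|^\varepsilon<\infty.$$

Hence $\mu_{c_n}((0,\lambda])\le I_n\lambda^\varepsilon$ for all $\lambda>0$, which gives $\alpha_n(\tilde X)\ge\varepsilon>0$.

It also follows that $\log\det c_n=-\log\det k_n$ is finite. In particular, $\rho^{(2)}(\tilde X)$ is defined.

### (3) Torsion

The subscripts "odd" and "ev" denote restriction to the sum of the odd or even degrees. These two sums have the same rank, because $\chi(X)=\sum(-1)^nb_n^{(2)}(\tilde X)=0$.

Since $c=qcp$ and $k=pkq$, we have $(c+k)^*(c+k)=c^*c+k^*k$, and the two summands have the orthogonal supports $p$ and $q$. Therefore

$$\log\det(c+k)_{\rm odd}=\sum_{n\text{ odd}}\big(\log\det c_n+\log\det k_{n+1}\big)=\rho^{(2)}(\tilde X).\tag{$*$}$$

On the other hand, $(c+h)^2=1+h^2$ is unitriangular with respect to the grading. So $c+h$ is invertible over $\Lambda$. It interchanges odd and even degrees, so $(c+h)_{\rm ev}$ is also invertible over $\Lambda$. Lemma 2 gives

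$$\det(c+h)_{\rm ev}=1.$$

We compare $h$ and $k$ by the classical identity from the theory of Whitehead torsion, a version of which also appears in [W]. Consider

$$T=(c+h)(1+hk)(c+k).$$

Its only term of negative degree is $c^2=0$. Using $ckc=c$, its part of degree zero is

$$ck+hc+chkc=ck+hc+(1-hc)kc=ck+kc=1.$$

So $T$ is unitriangular, as is $1+hk$. Restricting to odd degrees gives

$$T_{\rm odd}=(c+h)_{\rm ev}\,(1+hk)_{\rm odd}\,(c+k)_{\rm odd}.$$

Hence $(c+k)_{\rm odd}$ is invertible over $\mathcal A$, and by (B) it has determinant $1$. By $(*)$, $\rho^{(2)}(\tilde X)=0$. ∎

## 5. A by-product

Section 4 applies whenever $G$ is $\Lambda$-acyclic, so the hypothesis of the Theorem can be weakened.

**Corollary.** *Let $X$ be a finite aspherical CW-complex with fundamental group $G$. Conclusions (1)–(3) hold in each of the following cases.*

(i) *There is a contractible $G$-CW-complex in which every cell stabilizer has a non-trivial elementary amenable subnormal subgroup.*

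(ii) *$G$ has an elementary amenable subgroup $H$ such that every finite intersection of conjugates of $H$ is non-trivial. This holds, for example, if $H$ is non-trivial and commensurated.*

*Proof.* (i) There is a spectral sequence

$$E^1_{ij}=\bigoplus_\sigma H_j(G_\sigma;\Lambda)\ \Rightarrow\ H_{i+j}(G;\Lambda),$$

where $\sigma$ runs over representatives of the orbits of $i$-cells [B, VII.7]. Its $E^1$-page vanishes by Lemma 1. So $G$ is $\Lambda$-acyclic.

(ii) The simplicial set whose $n$-simplices are the elements of $(G/H)^{n+1}$ has contractible realization. Its cell stabilizers are finite intersections of conjugates of $H$, so they are non-trivial and elementary amenable. Apply (i). ∎

In (i), no finiteness assumption is made on the stabilizers or on the quotient, so the stabilizers need not have an $L^2$-torsion of their own. For $L^2$-Betti numbers, weak normality conditions such as (ii) were studied by Bader, Furman and Sauer [BFS].
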